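\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pr}{\partial_r}
\newcommand{\pt}{\partial_t}

\title[Type II blowup for supercritical wave maps]{A short construction of type II blowup for 1-corotational energy supercritical wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
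We study 1-corotational wave maps from $\Rb^{1+d}$ into $\mathbb S^d$, $d\ge7$, that is, solutions of
$$\pt^2u=\pr^2u+\frac{d-1}{r}\pr u-\frac{d-1}{2r^2}\sin(2u).$$
Ghoul, Ibrahim and Nguyen proved that for each integer $\ell>\gamma(d)$ there are solutions, stable up to $\ell-1$ parameters, which concentrate the harmonic map $Q$ at the scale $\lambda(t)\sim c(T-t)^{\ell/\gamma}$. We give a short, self-contained proof of their theorem. The data are explicit and equal to $Q$ near the origin. The solution is controlled by one energy estimate for a high time derivative, whose leading error term has a good sign, and by one ordinary differential inequality in $r$. No iterated approximate profile, orthogonality condition or Morawetz estimate is used.
\end{abstract}

\maketitle

\section{Introduction.}

A wave map $\Phi:\Rb^{1+d}\to\mathbb S^d$ is a solution of $\pt^2\Phi-\Delta\Phi=(|\nabla\Phi|^2-|\pt\Phi|^2)\Phi$. It is called 1-corotational if $\Phi=(\cos u,\frac{x}{|x|}\sin u)$ with $u=u(r,t)$ and $r=|x|$. The system then becomes
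\begin{equation}\label{eq:wm}
\pt^2u=\pr^2u+\frac{d-1}{r}\pr u-\frac{f(u)}{r^2},\qquad f(u)=\frac{d-1}{2}\sin(2u).
\end{equation}
The scaling $u\mapsto u(r/\lambda,t/\lambda)$ preserves \eqref{eq:wm} and multiplies the energy by $\lambda^{d-2}$, so the problem is supercritical for $d\ge3$. Blowup at time $T$ is of type I if $(T-t)\|\pr u(t)\|_{L^\infty}$ stays bounded, and of type II if it does not.

For $d=2$, blowup by concentration of a harmonic map was constructed by Krieger, Schlag and Tataru \cite{KST} and by Rapha\"el and Rodnianski \cite{RR}, and quantized rates were obtained by Jeong \cite{Je}. For $d\ge3$ there is self-similar blowup (Shatah \cite{Sh}, Bizo\'n and Biernat \cite{BB}), which is stable (see Glogi\'c \cite{Gl} and the references there).

For $d\ge7$ a second mechanism appears. The regular stationary solution $Q$ of \eqref{eq:wm}, normalized by $Q(0)=0$ and $Q'(0)=1$, approaches the equator monotonically:
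$$Q(r)=\frac\pi2-\frac{a_0}{r^\gamma}+o(r^{-\gamma}),\qquad a_0>0,\qquad \gamma=\frac12\Big(d-2-\sqrt{d^2-8d+8}\Big)\in(1,2].$$
Ghoul, Ibrahim and Nguyen \cite{GIN} showed that $Q$ can concentrate in finite time. They used the method of Merle, Rapha\"el and Rodnianski \cite{MRR}, which Collot \cite{Co} had adapted to the semilinear wave equation. It involves an approximate profile with a large number $L$ of parameters, $L+1$ orthogonality conditions, coercivity of high powers of the linearized operator, two Lyapunov functionals and a Morawetz estimate. Approximate solutions of high order also underlie the recent constructions \cite{Je,Li} for related problems.

The purpose of this paper is to prove the main theorem of \cite{GIN} without these tools. For a function $v(r)$ we write $\|v\|_{\dot H^\mu}$ for the norm of $v(|x|)/|x|$ in $\dot H^\mu(\Rb^{d+2})$, and we call $v$ smooth if this quotient is smooth. We set
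$$X=(\dot H^\sigma\cap\dot H^{\fs})\times(\dot H^{\sigma-1}\cap\dot H^{\fs-1}),$$
the completion of the smooth compactly supported pairs.

\begin{theorem}[Type II blowup with quantized rates]\label{th:main}
Let $d\ge7$, let $\ell>\gamma$ be an integer, and let $\sigma\in\Rb$ and $\fs\in\mathbb N$ satisfy
\begin{equation}\label{eq:range}
0<\sigma-\frac d2<\frac1d,\qquad \fs-1\ge\ell(\ell+d)\Big(2+\frac{d}{\ell-\gamma}\Big).
\end{equation}
There are an open ball $\Oc\subset X$ and $\vec g_1,\dots,\vec g_{\ell-1}\in\mathcal C_c^\infty((0,\infty))^2$ with the following property. For every $\vec q\in\Oc$ there is $\theta\in\Rb^{\ell-1}$ such that the solution of \eqref{eq:wm} with data
$$(Q,0)+(\varepsilon_0,\varepsilon_1),\qquad(\varepsilon_0,\varepsilon_1)=\vec q+\sum_{i=1}^{\ell-1}\theta_i\vec g_i,$$
blows up at a finite time $T$ and can be written
\begin{equation}\label{eq:dec}
u(r,t)=Q\Big(\frac r{\lambda(t)}\Big)+\varepsilon\Big(\frac r{\lambda(t)},t\Big),\qquad\lambda(t)=c\,(T-t)^{\ell/\gamma},
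\end{equation}
where $c>0$ depends on the data and
\begin{equation}\label{eq:conv}
\lim_{t\to T}\|(\varepsilon(t),\lambda\pt\varepsilon(t))\|_{\dot H^\mu\times\dot H^{\mu-1}}=0\qquad\text{for all }\mu\in[\sigma,\fs].
\end{equation}
One can require $\|(\varepsilon_0,\varepsilon_1)\|_X$ to be arbitrarily small. The solution is smooth if $\vec q$ is, and for some $\vec q\in\Oc$ the data are smooth and compactly supported.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{GIN} speaks of an open set of data. What this means is specified in Remark 1.3 and Proposition 3.6 of that paper: the radiation and the stable parameters range over an open set, and $\ell-1$ further parameters are then selected by Brouwer's theorem. We have written this selection, with the same number of parameters, into the statement. Neither paper proves that the rate persists without it, and one should not expect it to.
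\end{remark}

\begin{remark}
A regular solution of \eqref{eq:wm} is odd in $r$, which is why the norms are taken on $v/r$, as in \cite{Gl}. For integer $\mu$ they dominate the norms $\|\pr^\mu v\|_{L^2(r^{d-1}dr)}$ estimated in \cite{GIN}. As in the proof given there, the velocity in \eqref{eq:conv} is taken at fixed $r$. Thus $\lambda\pt\varepsilon$ is the function $\lambda(\pt u)(\lambda y,t)+\lambda'\,yQ'(y)$ of $y$, and we show that each of its two terms tends to zero.
\end{remark}

\begin{remark}
The proof gives $\lambda(t)\pr u(0,t)\to1$. Since $\ell>\gamma$, the blowup is of type II.
\end{remark}

\noindent\textbf{- Notation.} We write $\Delta=\pr^2+\frac{d-1}r\pr$, $\Lambda=r\pr$, $Q_\lambda=Q(\cdot/\lambda)$, $\vec u=(u,\pt u)$ and $\vec Q_\lambda=(Q_\lambda,0)$. On the functions $u,V,z,\psi$ of space and time, a subscript $j$ means $\pt^j$. We put $\int v=\int_0^\infty v\,r^{d-1}dr$ and $\|v\|^2=\int v^2$. The number $\gamma$ solves $\gamma(d-2-\gamma)=d-1$, and
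$$\omega:=\frac d2-1-\gamma\ge\frac12,\qquad \omega^2=\frac{(d-2)^2}4-(d-1).$$
For $v$ vanishing at large $r$ we have the Hardy and radial Sobolev inequalities
\begin{equation}\label{eq:hardy}
\tfrac{d-2}2\|v/r\|\le\|\pr v\|,\qquad|v(r)|\le r^{1-d/2}\|\pr v\|.
\end{equation}
Since $|f'|\le d-1$ and $\omega>0$, it follows that for an \emph{arbitrary} function $u$,
\begin{equation}\label{eq:coer}
\int\Big(|\pr v|^2+\frac{f'(u)}{r^2}v^2\Big)\simeq\|\pr v\|^2.
\end{equation}

\noindent\textbf{- Strategy of the proof.}

\noindent$(i)$ \emph{The outer wave.} Away from the bubble, $u$ is close to $\pi/2$ and $r^\gamma(\pi/2-u)$ is close to a free radial wave in dimension $d-2\gamma$. By the tail of $Q$, the value of this wave on the axis should be $a_0\lambda^\gamma$. Poisson's formula lets us prescribe this value. We make it constant at first and of size $(T-t)^\ell$ later. The bubble therefore starts exactly at rest and needs no preparation. A zero of order $\ell$ at a free time $T$ costs $\ell-1$ parameters.

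\noindent$(ii)$ \emph{The inner region.} For $r\le\rho(t)$, where $\lambda\ll\rho\ll T-t$, the equation for $u_j$ is an ODE in $r$ with the small source $u_{j+2}$. Hence $u_j$ is controlled by its value at $r=\rho$.

\noindent$(iii)$ \emph{The energy.} By \eqref{eq:coer}, the linearized energy of $u_{\fs-1}$, with the outer wave subtracted, is coercive. The only term in its derivative that is not small is proportional to $\pt f'(u)$. As the bubble shrinks, $u$ increases towards $\pi/2$ and $f'(u)$ decreases, so this term has the good sign.

\noindent$(iv)$ \emph{The finite dimensional problem.} The values of the $u_j$ at $r=\rho$ behave like the successive derivatives of one function, and the energy controls the last of them. This function is thus almost a polynomial. Brouwer's theorem removes its coefficients of degree less than $\ell$.

\smallskip
Several ingredients come from earlier work. Reading the rate from a linear flow around the singular steady state is the matching principle of Herrero and Vel\'azquez \cite{HV}, applied to the harmonic map heat flow by Biernat \cite{Bi} and by Biernat and Seki \cite{BS}. Jendrej, Lawrie and Rodriguez \cite{JLR} drive a bubble by prescribed radiation when $d=2$. Inequality \eqref{eq:coer} expresses the stability of the equator map found by J\"ager and Kaul \cite{JK}. Estimating time derivatives and recovering space derivatives by ellipticity is classical, see Dafermos and Hrusa \cite{DH}. Energies corrected by integration by parts in time, and the sign of a time dependent potential, are used in \cite{RR}. The topological argument is of the same kind as in \cite{MRR,GIN}. No result of \cite{GIN,MRR,Co} is used below.

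\smallskip
Section \ref{sec:2} contains three lemmas on the bubble and the outer wave. In Section \ref{sec:3} we define the data and deduce Theorem \ref{th:main} from a set of a priori estimates, Proposition \ref{prop:red}, which is proved in Section \ref{sec:4}. The appendices contain standard facts on the Cauchy problem and on elliptic regularity.

\section{The bubble and the outer wave.}\label{sec:2}

\subsection{The harmonic map and the linearized operator.}
The following facts are known \cite{Bi}. We include the proof for completeness.

\begin{lemma}[Behavior of $Q$]\label{lem:Q}
We have $0<Q<\pi/2$ and $\Lambda Q\simeq\min(r,r^{-\gamma})$ on $(0,\infty)$. There is $a_0>0$ such that $\Lambda^i(\pi/2-Q-a_0r^{-\gamma})=O(r^{-\gamma-1})$ for $r\ge1$ and every $i\ge0$.
\end{lemma}

\begin{proof}
As a function of $x=\log r$, $v=\pi/2-Q$ solves $v''+(d-2)v'+f(v)=0$. Put $q=v'+\gamma v$ and $\bar\gamma=d-2-\gamma\ge\gamma+1$. Then
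$$(e^{(d-2)x}v')'=-e^{(d-2)x}f(v),\qquad(e^{\bar\gamma x}q)'=e^{\bar\gamma x}\big((d-1)v-f(v)\big).$$
Integrating from $-\infty$ gives $v'<0<q$ as long as $0<v<\pi/2$. So $v$ decreases and $e^{\gamma x}v$ increases, and $v$ never leaves $(0,\pi/2)$. Its limit is a zero of $f$, hence $(v,v')\to0$.

The linearization at $0$ has exponents $-\gamma$ and $-\bar\gamma$, so $v=O(e^{-ax})$ for all $a<\gamma$. As $\gamma>1$, we get $(d-1)v-f(v)=O(v^3)=O(e^{-(\gamma+2)x})$. Thus $q=O(e^{-(\gamma+1)x})$ and $0<(e^{\gamma x}v)'=O(e^{-x})$. This proves the cases $i=0,1$, and the others follow from the equation.
\end{proof}

Given $0<\lambda\le\rho$ and an integer $m\ge0$, we define on $(0,\rho]$
\begin{equation}\label{eq:weights}
\Theta=\Lambda Q_\lambda,\qquad\phi=\min\Big(\frac r\lambda,\frac\lambda r\Big)^{1/4},\qquad M_m=\Theta+\Big(\frac\lambda\rho\Big)^\gamma\Big(\frac r\rho\Big)^{1-\frac d2+\frac m2}.
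\end{equation}
The weight $M_0$ matches the pointwise bound in \eqref{eq:hardy}, and $M_m$ decreases with $m$. By Lemma \ref{lem:Q},
\begin{equation}\label{eq:M}
\Theta\lesssim\phi,\qquad M_m(\rho)\simeq\Theta(\rho)\simeq\Big(\frac\lambda\rho\Big)^\gamma,\qquad\frac r\rho M_m\le M_{m+2},\qquad M_m\simeq\Theta\ \text{ if }m\ge d.
\end{equation}
By scaling invariance, $\Theta$ lies in the kernel of $\Ls=-\Delta+r^{-2}f'(Q_\lambda)$.

\begin{lemma}[Inversion of $\Ls$ on an interval]\label{lem:ode}
Let $v/r$ belong to $H^2$ of the ball of radius $\rho$ in $\Rb^{d+2}$, and let $\Ls v=h_1+h_2$. Assume that $r^2|h_2|\le B\phi M_m$, and that
$$\text{either}\quad r^2|h_1|\le A(r/\rho)^{1/2}M_m,\qquad\text{or}\quad m=1\ \text{ and }\ \|h_1\mathbf 1_{r\le\rho}\|\le A\lambda^\gamma\rho^{\omega-1}.$$
Then, with constants independent of $\lambda$ and $\rho$,
\begin{align}
\Big|v-\frac{v(\rho)}{\Theta(\rho)}\Theta\Big|&\lesssim(A+B)M_m\quad\text{on }(0,\rho],\label{eq:ode1}\\
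|(\Lambda+\gamma)v(\rho)|&\lesssim\frac\lambda\rho|v(\rho)|+\Big(A+B\Big(\frac\lambda\rho\Big)^{1/4}\Big)\Big(\frac\lambda\rho\Big)^\gamma.\label{eq:ode2}
\end{align}
\end{lemma}

\begin{proof}
Green's formula for $v/r$ and $\Theta/r$ in $\Rb^{d+2}$ gives
$$r^{d-2}\Theta^2\,\Lambda(v/\Theta)=-\int_0^r\Theta\,\Ls v\;s^{d-1}ds.$$
Let $\varphi=A(r/\rho)^{1/2}+B\phi$. For $s\le r$ we have
$$\Theta(s)\lesssim(r/s)^\gamma\Theta(r),\qquad M_m(s)\lesssim(r/s)^{\frac d2-1}M_m(r),\qquad\varphi(s)\le(r/s)^{\frac14}\varphi(r).$$
So $s^{d-2}\Theta\varphi M_m$ is at most $C(s/r)^{\omega-1/4}$ times its value at $r$. Since $\omega\ge1/2$, we obtain
\begin{equation}\label{eq:ode3}
|\Lambda(v/\Theta)|\lesssim\varphi M_m/\Theta.
\end{equation}
Under the second assumption on $h_1$, the Cauchy--Schwarz inequality bounds its contribution to $|\Lambda(v/\Theta)|$ by $CA\lambda^\gamma\rho^{\omega-1}r^{2-d/2}/\Theta\le CA(r/\rho)^{1/2}M_1/\Theta$, and \eqref{eq:ode3} holds again.

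Since $1/\Theta\simeq\lambda/r+(r/\lambda)^\gamma$, the quotient $M_m/\Theta\ge1$ is comparable to a convex function of $\log r$, and it is comparable to $1$ at $\rho$. Its supremum on $[r,\rho]$ is therefore comparable to its value at $r$. Also $\int_0^\rho\varphi\,ds/s\lesssim A+B$. Integrating \eqref{eq:ode3} from $r$ to $\rho$ gives \eqref{eq:ode1}.

For \eqref{eq:ode2}, write $(\Lambda+\gamma)v=\Theta\Lambda(v/\Theta)+(v/\Theta)(\Lambda+\gamma)\Theta$ and use \eqref{eq:ode3} and Lemma \ref{lem:Q}.
\end{proof}

\subsection{Linear waves around the equator.}
The linearization of \eqref{eq:wm} at $u=\pi/2$ is
\begin{equation}\label{eq:V}
\pt^2V=\Delta V+\frac{d-1}{r^2}V.
\end{equation}

\begin{lemma}[A wave with prescribed values on the axis]\label{lem:V}
Let $p\in\mathcal C^\infty(\Rb)$ be equal to $1$ for $t\le1/4$. There is a solution of \eqref{eq:V} for $r>0$ and $0\le t\le3/2$, depending linearly on $p-1$, of the form
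$$V=a_0r^{-\gamma}(1-W),\qquad W\in\mathcal C^\infty([0,\infty)\times[0,\tfrac32]),\qquad W(0,t)=p(t),$$
such that $\vec V(0)$ is supported in $[1/4,4]$ and $V=0$ for $r\ge4+t$.
\end{lemma}

\begin{proof}
In terms of $W$, equation \eqref{eq:V} reads $\pt^2W=\pr^2W+\frac{2\omega+1}r\pr W$. One integration by parts shows that it is solved by Poisson's integral
$$W(r,t)=c_\omega\int_{-1}^1p(t+r\xi)(1-\xi^2)^{\omega-\frac12}d\xi,\qquad c_\omega^{-1}=\int_{-1}^1(1-\xi^2)^{\omega-\frac12}d\xi.$$
The corresponding $\vec V(0)$ vanishes for $r\le1/4$. Multiply it by a smooth function equal to $0$ for $r\le3$ and to $1$ for $r\ge4$, and subtract from $V$ the solution of \eqref{eq:V} with these data. That solution is supported in $r\ge3-t$, where \eqref{eq:V} is a one dimensional wave equation with smooth coefficients. It is therefore smooth, and it equals $V$ for $r\ge4+t$.
\end{proof}

\section{Proof of Theorem \ref{th:main} assuming the a priori estimates.}\label{sec:3}

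We fix
$$k=\fs-1,\qquad\eta=\frac1{d\ell},\qquad\kappa=\frac\gamma\ell<1.$$
Note that $\ell\ge2$, so that $k\ge4(\ell+d)$ by \eqref{eq:range}. We choose the scale so that $T$ is close to $1$ and the initial bubble has a small size $\nu$. Implicit constants depend only on $d,\ell,\sigma,k$ unless stated otherwise, and $\nu$ is small in terms of these.

\subsection{The family of initial data.}
For $\alpha=(\alpha_0,\dots,\alpha_{\ell-1})$ in the cube $\Bc=[-\nu^{3\eta/4},\nu^{3\eta/4}]^\ell$, set
$$T=1+\frac{(-1)^\ell\alpha_{\ell-1}}{\ell!},\qquad\tau=T-t,\qquad P(t)=\tau^\ell+\sum_{i=0}^{\ell-1}\alpha_i\frac{(-\tau)^i}{i!}.$$
This choice of $T$ cancels the coefficient of $(1-t)^{\ell-1}$ in $P$. Hence
$$P(t)=(1-t)^\ell+\sum_{i=1}^{\ell-1}\theta_i(\alpha)(1-t)^{i-1}$$
with $\theta(\alpha)$ continuous and small. Fix a smooth nondecreasing $\chi$ with $\chi=0$ for $t\le1/4$ and $\chi=1$ for $t\ge1/2$, and let
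$$p=1-\chi+\chi P,\qquad p_*=1-\chi+\chi\tau^\ell.$$
On $[0,T)$ we have $p_*\simeq\tau^\ell$, $p_*'\le0$ and $|p_*^{(j)}|\lesssim\tau^{\ell-j}$.

Let $V$ be the wave associated with $p$ by Lemma \ref{lem:V}. It satisfies $|V_j|+|\Lambda V_j|\lesssim r^{-\gamma}$ for $j\le k+1$. Moreover $\vec V(0)=\vec g_0+\sum_{i=1}^{\ell-1}\theta_i(\alpha)\vec g_i$, where the $\vec g_i$ are smooth, supported in $[1/4,4]$, and independent of $\alpha$ and $\nu$. Our data are
\begin{equation}\label{eq:data}
\vec u(0)=\vec Q_\nu+\nu^\gamma\vec V(0)+\vec h,\qquad\|\vec h\|_X\le\delta,
\end{equation}
where $\delta$ is small in terms of $\nu$. Until the last step of this section we assume that $\vec h$ is supported in $r\le9$. Then $u=Q_\nu$ for $r\ge11$.

We use the scales
$$\lambda_*=\nu\tau^{\ell/\gamma},\qquad b=\lambda_*/\tau,\qquad\rho=b^\eta\tau,\qquad E_*=b^\eta\lambda_*^\gamma\rho^\omega\tau^{-k}.$$
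The first three are constant multiples of positive powers of $\tau$, and $E_*$ is a constant multiple of a negative power. Since $\eta\le1/9$ and $\eta(\omega+2)\le\kappa$,
\begin{gather}
b\lesssim\nu,\qquad\lambda_*/\rho=b^{1-\eta}\le b^{8\eta},\qquad b^\kappa=\nu^\kappa\tau^{1-\kappa},\label{eq:sc1}\\
\nu^\gamma\tau^{\ell+\omega}=b^\gamma\tau^{\frac d2-1},\qquad b^{\kappa-\eta}\nu^\gamma\tau^{\ell+\omega-k}\le E_*\le\nu^\gamma\tau^{\ell+\omega-k}.\label{eq:sc2}
\end{gather}

\subsection{The shrinking set.}
We follow three kinds of quantities. The first are the values at the matching radius,
$$\beta_j(t)=\frac{\rho^\gamma}{a_0\nu^\gamma}\Big[\pt^j\Big(\frac\pi2-u\Big)\Big](\rho(t),t),\qquad\zeta_j=\beta_j-p^{(j)},\qquad0\le j\le k,$$
and their Taylor extrapolations to time $T$. With $\alpha_\ell=0$, these are
\begin{equation}\label{eq:Vc}
\Vc_j=\alpha_j+\sum_{i=j}^\ell\zeta_i\frac{\tau^{i-j}}{(i-j)!},\qquad0\le j\le\ell.
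\end{equation}
For $t\ge1/2$ we have $p=P$, and inverting \eqref{eq:Vc} gives
\begin{equation}\label{eq:beta}
\beta_j=\pt^j(\tau^\ell)+\sum_{i=j}^\ell\Vc_i\frac{(-\tau)^{i-j}}{(i-j)!},\qquad0\le j\le\ell.
\end{equation}

Next, if $\beta_0\simeq\tau^\ell$, then by Lemma \ref{lem:Q} there is a unique $\hat\lambda(t)$ with $Q_{\hat\lambda}(\rho)=u(\rho,t)$, and
\begin{equation}\label{eq:lhat}
\hat\lambda^\gamma=\nu^\gamma\beta_0\big(1+O(b^{1-\eta})\big),\qquad\hat\lambda\simeq\lambda_*.
\end{equation}
We never differentiate $\hat\lambda$. From now on $\Theta,\phi,M_m,\Ls$ refer to the pair $(\hat\lambda,\rho)$, and we set
$$N_0=\sup_{r\le\rho}\frac{|u-Q_{\hat\lambda}|}{\Theta},\qquad N_j=\sup_{r\le\rho}\frac{\tau^j|u_j|}{M_{k-j}}\quad(1\le j\le k).$$

The last quantity is the energy norm
$$E=\|\pr z_k\|+\|z_{k+1}\|,\qquad z=u-\nu^\gamma V.$$
By Lemma \ref{lem:cauchy}, and because $r^{-\gamma-1}$ is locally square integrable, all these quantities are finite and continuous in $(t,\alpha,\vec h)$.

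\begin{definition}[Shrinking set]
We say that $u\in\Sc(t)$, for a time $t<T$, if
\begin{align}
&|\Vc_j|\le b^{\eta/2}\tau^{\ell-j}&&(0\le j\le\ell-1),\tag{S1}\label{S1}\\
&|\beta_j-p_*^{(j)}|\le\nu^{\eta/4}\tau^{\ell-j}&&(0\le j\le k),\tag{S2}\label{S2}\\
&N_0\le b^{\eta/2},\qquad N_j\le b^{-\eta}&&(1\le j\le k),\tag{S3}\label{S3}\\
&E\le E_*.\tag{S4}\label{S4}
\end{align}
\end{definition}

Condition \eqref{S2} implies $\beta_0\simeq\tau^\ell$, so that \eqref{S3} makes sense. It also implies
\begin{equation}\label{eq:bdry}
|\pt^j(\pi/2-u)|\lesssim\tau^{-j}(\lambda_*/\rho)^\gamma\quad\text{at }r=\rho,\qquad0\le j\le k.
\end{equation}

\begin{lemma}[Bounds at the initial time]\label{lem:init}
If $\nu$ and then $\delta$ are small enough, the following hold at $t=0$ for all $\alpha\in\Bc$:
\begin{gather*}
|\zeta_j|+N_j\le\nu^\eta\quad(0\le j\le k),\qquad E\le\nu^\eta E_*,\qquad\sup_{r\ge\rho}|u-\pi/2|\le\nu^\kappa,\\
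\|\pr u_j\|+\sup_{r\ge\rho}|u_j|\lesssim\nu^\gamma\quad(1\le j\le k).
\end{gather*}
In particular, \eqref{S1}--\eqref{S4} hold strictly at $t=0$.
\end{lemma}

\begin{proof}
By continuity and the compactness of $\Bc$, it is enough to prove strict inequalities for $\vec h=0$.

Outside $[1/4,4]$ the data are then stationary, so $u=Q_\nu$ and $u_j=V_j=0$ there for $j\ge1$. Since $\rho\simeq\nu^\eta$, we get $\hat\lambda=\nu$, $N_j=0$ for all $j$, $\zeta_j=0$ for $j\ge1$, and $\zeta_0=O(\nu^{1-\eta})$. Also $|u-\pi/2|\lesssim\nu^{\gamma(1-\eta)}$ for $r\ge\rho$.

On $[1/4,4]$, the function $v=\nu^{-\gamma}(u-Q_\nu)$ has the same data as $V$ and solves
$$\pt^2v=\Delta v+\frac{d-1}{r^2}v-\frac{2(d-1)}{r^2}\,v\int_0^1\cos^2(Q_\nu+s\nu^\gamma v)\,ds.$$
By Lemma \ref{lem:Q}, the last term is $O(\nu^{2\gamma})$ with all its derivatives in $(r,v)$, for bounded $v$. Computing the time derivatives at $t=0$ from the equation gives $z_j=O(\nu^{3\gamma})$ in $\mathcal C^1$ for $1\le j\le k+1$. As $\nu^\eta E_*(0)\gtrsim\nu^{\gamma+\kappa}$, the remaining bounds follow.
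\end{proof}

\subsection{Existence of a trapped solution.}
The next proposition is proved in Section \ref{sec:4}.

\begin{proposition}[A priori estimates]\label{prop:red}
Suppose that $u$ exists on $[0,t_1]$, with $t_1<T$, and that $u\in\Sc(t)$ for all $t\le t_1$. Then the following hold on $[0,t_1]$.

\noindent$(i)$ (Reduction) The inequalities \eqref{S2}, \eqref{S3} and \eqref{S4} are strict.

\noindent$(ii)$ (Almost conservation) For $0\le j\le\ell$, we have $|\Vc_j'|\lesssim b^\eta\tau^{\ell-j-1}$ and $|\Vc_j-\alpha_j|\lesssim\nu^\eta$.

\noindent$(iii)$ (Bounds on the solution) We have
\begin{align}
&N_0\lesssim b^\eta,\qquad N_j\lesssim1&&(1\le j\le k),\label{eq:in}\\
&|u-\pi/2|\lesssim\nu^\kappa,\qquad|u_j|\lesssim b^\kappa\tau^{-j}&&(r\ge\rho,\ 1\le j\le k),\label{eq:out}\\
&\|u_{k+1}\|\lesssim\nu^\gamma\tau^{\ell+\omega-k},\qquad\|\pr u_j\|\lesssim\nu^\gamma\tau^{\ell+\omega-j}&&(\ell+d\le j\le k).\label{eq:L2}
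\end{align}
\end{proposition}

\begin{proposition}[Existence of a trapped solution]\label{prop:ex}
For each $\vec h$ as above there is $\alpha\in\Bc$ such that $u$ exists on $[0,T)$ and $u\in\Sc(t)$ for all $t<T$.
\end{proposition}

\begin{proof}
Let $t^*(\alpha)$ be the supremum of the times $t_1$ allowed in Proposition \ref{prop:red}, and suppose that $t^*(\alpha)<T$ for every $\alpha$. By \eqref{eq:in} and \eqref{eq:out}, $u/r$ is bounded on $[0,t^*)$, so $u$ extends beyond $t^*$ by Lemma \ref{lem:cauchy}. By $(i)$, equality holds in \eqref{S1} at $t^*$ for some $j<\ell$.

At any time $t\le t^*$ where such an equality holds, $(ii)$ gives
$$\frac d{dt}\Big(|\Vc_j|-b^{\eta/2}\tau^{\ell-j}\Big)\ge(1-Cb^{\eta/2})\,b^{\eta/2}\tau^{\ell-j-1}>0.$$
So all the inequalities defining $\Sc(t)$ are strict before $t^*$, and one of them fails just after $t^*$. Hence $t^*$ is continuous in $\alpha$.

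By $(ii)$, the continuous map $\alpha\mapsto(\alpha_j-\Vc_j(t^*(\alpha)))_{j<\ell}$ sends $\Bc$ into itself. Brouwer's theorem gives a fixed point, at which $\Vc_j(t^*)=0$ for all $j<\ell$. This contradicts the equality in \eqref{S1}.
\end{proof}

\subsection{Conclusion of Theorem \ref{th:main}.}
Let $u$ be given by Proposition \ref{prop:ex}. In Steps 1 to 3, constants may depend on $u$.

\smallskip
\noindent\emph{Step 1: The rate.} By $(ii)$ of Proposition \ref{prop:red}, $\Vc_\ell$ has a small limit as $t\to T$. By \eqref{eq:beta} and \eqref{S1}, $\beta_0/\tau^\ell$ tends to some $c_0>0$. Set $\lambda=c_0^{1/\gamma}\nu\tau^{\ell/\gamma}$. Then $\hat\lambda/\lambda\to1$ by \eqref{eq:lhat}. Since $N_0\to0$, we get $\lambda\pr u(0,t)\to1$, so $u$ blows up at $T$.

\smallskip
\noindent\emph{Step 2: Bounds at every scale.} For fixed $t$ and $R>0$, consider the solution $u^R(y,s)=u(Ry,t+Rs)$ of \eqref{eq:wm} at $s=0$. If $\lambda\le R\le8\tau$, then \eqref{eq:M}, \eqref{eq:sc2} and \eqref{eq:in}--\eqref{eq:L2} give
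$$|u^R_j|\lesssim1\quad(0\le j\le k-d),\qquad\|\partial_yu^R_j\|\lesssim b^\gamma\quad(k-d<j\le k),\qquad\|u^R_{k+1}\|\lesssim b^\gamma.$$
Take first $R=\lambda$. On bounded sets of $y$, \eqref{eq:in} also shows that $(u^\lambda-Q)/y$ and $u^\lambda_j/y$, for $1\le j\le k-d$, tend uniformly to zero. By Lemma \ref{lem:ell}, applied to $u^\lambda/y$ and $Q/y$,
\begin{equation}\label{eq:loc}
(\vec u^{\,\lambda}-\vec Q)/y\to0\quad\text{in }(H^{\fs}\times H^{\fs-1})_{\rm loc}(\Rb^{d+2})\quad\text{as }t\to T.
\end{equation}
Next, apply the same lemma to $u^R/y$ and $0$ on the annulus $1/8<y<8$. It shows that $\vec u^{\,R}$ is bounded in $(H^{\fs}\times H^{\fs-1})(1/4,4)$, uniformly in $t$ and in $R\in[\lambda,8\tau]$.

If $R>8\tau$, this last bound holds at the earlier time $t'=\max(0,T-R/8)$. Indeed, either $R=8\tau(t')$, or $t'=0$ and $R\ge8T$, in which case it is read from \eqref{eq:data}. On $1/4<y<4$, equation \eqref{eq:wm} is a one dimensional wave equation with smooth coefficients, and $f$ is bounded with all its derivatives. Energy estimates in the domain of determinacy propagate the bound over the rescaled time $(t-t')/R\le1/8$. We conclude that
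\begin{equation}\label{eq:shell}
\|\vec u^{\,R}\|_{(H^{\fs}\times H^{\fs-1})(1/2,2)}\lesssim1\qquad\text{for all }t<T\text{ and }R\ge\lambda(t).
\end{equation}

\smallskip
\noindent\emph{Step 3: Convergence of the Sobolev norms.} Let $1=\sum_{n\ge0}\chi_n(y)$ be a dyadic partition of unity, with $\chi_0$ supported in $y\le2$ and $\chi_n$ in $[2^{n-1},2^{n+1}]$ for $n\ge1$. Let $\mu\in[\sigma,\fs]$. By \eqref{eq:shell} with $R=2^n\lambda$, Lemma \ref{lem:Q} and scaling,
$$\|\chi_n(\vec u^{\,\lambda}-\vec Q)\|_{\dot H^\mu\times\dot H^{\mu-1}}\lesssim2^{-n(\mu-d/2)},\qquad n\ge1.$$
The right side is summable, and for each $n\ge0$ the left side tends to zero by \eqref{eq:loc}. So $\vec u^{\,\lambda}-\vec Q\to0$ in $\dot H^\mu\times\dot H^{\mu-1}$. Moreover $\lambda'\to0$, and $\Lambda Q\in\dot H^{\mu-1}$ because $\gamma>1$. This proves \eqref{eq:conv}.

\smallskip
\noindent\emph{Step 4: General perturbations.} Now let $\vec h$ be any small element of $X$. Smooth cutoffs act boundedly on $X$. So we may apply the above to a truncation of $\vec h$ which equals $\vec h$ for $r\le8$ and vanishes for $r\ge9$. Call the resulting solution $u^{\rm in}$.

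Let $u^{\rm out}$ be the solution with data $\vec Q_\nu+\vec h$. Since $Q_\nu$ is stationary, Lemma \ref{lem:cauchy} shows that for small $\vec h$ it exists on $[0,3/2]$ and is bounded in $X$. The two data agree on $[4,8]$, so the two solutions agree on $[11/2,13/2]$ for $t<T$. Gluing them there gives the solution $u$ with data \eqref{eq:data}. By \eqref{eq:shell}, $\vec u-\vec u^{\,\rm in}$ stays bounded in $X$. After rescaling by $\lambda$, its norm in $\dot H^\mu\times\dot H^{\mu-1}$ is $O(\lambda^{\mu-d/2})$. Hence \eqref{eq:dec} and \eqref{eq:conv} hold for $u$.

Finally, replace $u$ by $u(\nu r,\nu t)$. This turns $Q_\nu$ into $Q$ and does not increase norms in $X$. Take for $\Oc$ a small ball centered at the rescaling of $\nu^\gamma\vec g_0$, and for the directions the rescalings of $\nu^\gamma\vec g_1,\dots,\nu^\gamma\vec g_{\ell-1}$. Then $\|(\varepsilon_0,\varepsilon_1)\|_X\lesssim\nu^\gamma+\delta$. Smoothness propagates by Lemma \ref{lem:cauchy}. The choice $\vec h=-(1-\chi_0(\cdot/R))\vec Q_\nu$ has norm $O(R^{d/2-\sigma})$, so it is allowed for large $R$, and it gives smooth compactly supported data. This proves Theorem \ref{th:main}.\qed

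\section{Reduction to a finite dimensional problem.}\label{sec:4}

In this section we prove Proposition \ref{prop:red}, and we work under its assumptions. Differentiating \eqref{eq:wm} in time gives, for $j\ge1$,
\begin{equation}\label{eq:uj}
u_{j+2}-\Delta u_j+\frac{f'(u)u_j+F_j}{r^2}=0,\qquad F_j=\pt^jf(u)-f'(u)u_j.
\end{equation}
Here $F_1=0$, and $F_j$ is a linear combination of terms
\begin{equation}\label{eq:Fj}
f^{(n)}(u)\,u_{j_1}\cdots u_{j_n},\qquad n\ge2,\quad j_1\ge\dots\ge j_n\ge1,\quad j_1+\dots+j_n=j.
\end{equation}
For $j\le k+1$ we have $j_2\le(k+1)/2\le k-d$. By \eqref{eq:M}, every factor but the first therefore satisfies
\begin{equation}\label{eq:low}
|u_{j_i}|\lesssim N_{j_i}\tau^{-j_i}\Theta\qquad\text{for }r\le\rho.
\end{equation}

\subsection{Estimates in the inner region.}

\begin{lemma}[Inner bounds]\label{lem:in}
The bounds \eqref{eq:in} hold. Moreover,
\begin{align}
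|\beta_j'-\beta_{j+1}|&\lesssim b^\eta\tau^{\ell-j-1}&&(0\le j\le k-1),\label{eq:mod}\\
\pt f'(u)&\le C\nu^{\eta/4}\tau^{-1}&&(r\le\rho).\label{eq:sign}
\end{align}
\end{lemma}

\begin{proof}
\emph{- The two highest derivatives.} We have $\nu^\gamma(|V_k|+|V_{k+1}|)\lesssim\tau^{-k}\lambda_*^\gamma r^{-\gamma}$. With \eqref{S4} and \eqref{eq:hardy}, this gives
$$|u_k|\lesssim\tau^{-k}\lambda_*^\gamma\rho^\omega r^{1-d/2}\quad(r\le\rho),\qquad\|u_{k+1}\mathbf 1_{r\le\rho}\|\lesssim\tau^{-k}\lambda_*^\gamma\rho^\omega.$$
In particular $N_k\lesssim1$.

\emph{- The other derivatives.} Let $0\le j\le k-1$. We apply Lemma \ref{lem:ode} with $m=k-j$ and $h_1=-\tau^ju_{j+2}$, to $v=u-Q_{\hat\lambda}$ if $j=0$ and to $v=\tau^ju_j$ if $j\ge1$. In all cases we can take $A\lesssim b^\eta$. Indeed, for $j\le k-2$, \eqref{S3} and \eqref{eq:M} give
$$r^2|h_1|\le b^{2\eta}N_{j+2}(r/\rho)^2M_{m-2}\le b^\eta(r/\rho)M_m,$$
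and for $j=k-1$ we have $\|h_1\mathbf 1_{r\le\rho}\|\lesssim\lambda_*^\gamma\rho^\omega/\tau=b^\eta\lambda_*^\gamma\rho^{\omega-1}$.

For $j=0$ we have $v(\rho)=0$ and $r^2|h_2|\lesssim v^2\le N_0^2\Theta^2$. So $B\lesssim b^\eta$, and \eqref{eq:ode1} gives $N_0\lesssim b^\eta$.

For $j\ge1$ we have $r^2h_2=-(f'(u)-f'(Q_{\hat\lambda}))v-\tau^jF_j$. By \eqref{eq:Fj} and \eqref{eq:low} we can take
$$B\lesssim N_0N_j+\Big(1+\sum_{1\le i<j}N_i\Big)^k.$$
Now $N_0N_j\lesssim1$ by \eqref{S3} and the bound just proved, and $|v(\rho)|\lesssim\Theta(\rho)$ by \eqref{eq:bdry}. So \eqref{eq:ode1} gives $N_j\lesssim(1+\sum_{1\le i<j}N_i)^k$, and \eqref{eq:in} follows by induction on $j$. In particular $B\lesssim1$ for every $j$.

\emph{- Proof of \eqref{eq:mod}.} By the definition of $\beta_j$,
$$\beta_j'-\beta_{j+1}=\frac{\rho'}\rho\,\frac{\rho^\gamma}{a_0\nu^\gamma}\Big[(\Lambda+\gamma)\pt^j\Big(\frac\pi2-u\Big)\Big](\rho,t).$$
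The bracket is $O(b^\eta\tau^{-j}(\lambda_*/\rho)^\gamma)$ by \eqref{eq:ode2}, \eqref{eq:sc1} and \eqref{eq:bdry}. For $j=0$ we also use $(\Lambda+\gamma)(\pi/2-Q_{\hat\lambda})(\rho)=O((\lambda_*/\rho)^{\gamma+1})$, from Lemma \ref{lem:Q}. Since $|\rho'/\rho|\lesssim1/\tau$, we obtain \eqref{eq:mod}.

\emph{- Proof of \eqref{eq:sign}.} For $j=1$ we have $F_1=0$, so $A+B\lesssim b^\eta$. Since $p_*'\le0$, \eqref{S2} gives $\tau u_1(\rho)\ge-C\nu^{\eta/4}\Theta(\rho)$. By \eqref{eq:ode1}, $\tau u_1\ge-C\nu^{\eta/4}$ on $(0,\rho]$. Also $\sin2u\ge\sin2Q_{\hat\lambda}-Cb^\eta\ge-Cb^\eta$. Both $\tau u_1$ and $\sin2u$ are bounded, so their product is at least $-C\nu^{\eta/4}$. It remains to note that $\pt f'(u)=-2(d-1)u_1\sin2u$.
\end{proof}

\subsection{Estimates in the outer region.}

\begin{lemma}[Outer bounds]\label{lem:out}
The bounds \eqref{eq:out} and \eqref{eq:L2} hold, and \eqref{eq:sign} holds for all $r>0$.
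\end{lemma}

\begin{proof}
By \eqref{S4} and \eqref{eq:sc2}, $\|\pr u_k\|+\|u_{k+1}\|\lesssim E_*+\nu^\gamma\lesssim\nu^\gamma\tau^{\ell+\omega-k}$. We integrate repeatedly in time, starting from Lemma \ref{lem:init}. This gives \eqref{eq:L2}, because $\ell+\omega-j<0$ for $j\ge\ell+d$. For these $j$ and for $r\ge\rho$, \eqref{eq:hardy} and \eqref{eq:sc2} yield
$$|u_j|\lesssim b^\gamma(\tau/\rho)^{\frac d2-1}\tau^{-j}\le b^{\gamma-\eta d/2}\tau^{-j}\le b^\kappa\tau^{-j}.$$

For smaller $j$, fix $r\ge\rho(t)$ and let $t_0\in[0,t]$ be the first time at which $\rho\le r$. Either $t_0=0$ or $r=\rho(t_0)$, so \eqref{eq:out} holds at $(r,t_0)$ by Lemma \ref{lem:init} or by \eqref{eq:bdry}. Now use
$$u_j(r,t)=u_j(r,t_0)+\int_{t_0}^tu_{j+1}(r,t')\,dt'$$
and descending induction on $j$. The exponent in $b^\kappa\tau^{-j}=\nu^\kappa\tau^{1-\kappa-j}$ is negative for $j\ge1$ and positive for $j=0$, which gives the two bounds in \eqref{eq:out}. The bound on $u_1$ implies \eqref{eq:sign} for $r\ge\rho$.
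\end{proof}

\subsection{Monotonicity of the energy.}

\begin{lemma}[Energy bound]\label{lem:en}
We have $E\lesssim\nu^{\eta/8}E_*$.
\end{lemma}

\begin{proof}
\emph{- The identity.} By \eqref{eq:V} and \eqref{eq:uj},
$$\pt^2z_k-\Delta z_k+\frac{f'(u)z_k+G}{r^2}=0,\qquad G=F_k+(f'(u)+d-1)\nu^\gamma V_k.$$
The only term of $\pt F_k$ that contains $u_k$ is $kf''(u)u_1u_k$. We can therefore write
$$\pt G=k\,\pt f'(u)\,z_k+\tilde G.$$
Note that $f'(u)+d-1=2(d-1)\cos^2u$. So $G$ (with $J=k$) and $\tilde G$ (with $J=k+1$) are sums, with bounded coefficients, of terms $\Pi$ of the following types:
\begin{itemize}
\item[(a)] $u_{j_1}\cdots u_{j_n}$, with $n\ge2$, $k-1\ge j_1\ge\dots\ge j_n\ge1$ and $j_1+\dots+j_n=J$;
\item[(b)] $\nu^\gamma V_J\cos^2u$;
\item[(c)] $\nu^\gamma V_ku_1$, when $J=k+1$.
\end{itemize}
Define
$$H=\int\Big(z_{k+1}^2+|\pr z_k|^2+\frac{f'(u)z_k^2+2Gz_k}{r^2}\Big).$$
Multiplying the equation by $2z_{k+1}$ gives
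\begin{equation}\label{eq:H}
H'=(2k+1)\int\frac{\pt f'(u)}{r^2}z_k^2+2\int\frac{\tilde Gz_k}{r^2}.
\end{equation}
For smooth $u$ the boundary term at $r=0$ is $O(r^{2\omega})$ and vanishes. The integrated form of \eqref{eq:H} extends to our solutions by approximating $\vec h$ and using Lemma \ref{lem:cauchy}.

\emph{- The source terms.} We claim that every term $\Pi$ satisfies
\begin{equation}\label{eq:Pi}
\|\Pi/r\|\lesssim b^\eta E_*\tau^{k-J}.
\end{equation}

Consider first $r\le\rho$. By Lemma \ref{lem:Q} and \eqref{eq:in}, $\Theta+|\cos u|\lesssim(\lambda_*/r)^{1/4}$. Since $\gamma\le(d-3)/2$, the functions $M_1$, $\tau^k\nu^\gamma|V_k|$ and $\tau^{k+1}\nu^\gamma|V_{k+1}|$ are all bounded by $C(\lambda_*/\rho)^\gamma(r/\rho)^{(3-d)/2}$. In type (a) we have $j_1\le k-1$, so $|u_{j_1}|\lesssim\tau^{-j_1}M_1$. With \eqref{eq:low}, we get in all three cases
$$|\Pi|\lesssim\tau^{-J}\Big(\frac{\lambda_*}r\Big)^{\frac14}\Big(\frac{\lambda_*}\rho\Big)^\gamma\Big(\frac r\rho\Big)^{\frac{3-d}2},\qquad\text{hence}\qquad\Big\|\frac\Pi r\mathbf 1_{r\le\rho}\Big\|\lesssim\Big(\frac{\lambda_*}\rho\Big)^{\frac14}\lambda_*^\gamma\rho^\omega\tau^{-J}.$$
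This suffices, because $(\lambda_*/\rho)^{1/4}\le b^{2\eta}$.

Consider next $r\ge\rho$, and recall that $\Pi=0$ for $r\ge11$. By \eqref{eq:sc2} it is enough to bound the norm of $\Pi/r$ on this region by $Cb^\kappa\nu^\gamma\tau^{\ell+\omega-J}$.
\begin{itemize}
\item For types (b) and (c), \eqref{eq:out} gives the smaller bound $C\nu^{\gamma+\kappa}/\tau$.
\item For type (a) with $j_1\ge\ell+d$, use \eqref{eq:hardy} and \eqref{eq:L2} for the first factor, and \eqref{eq:out} for the others.
\item For type (a) with $j_1<\ell+d$, there are $n\ge k/(\ell+d)$ factors. By \eqref{eq:range}, $\kappa n\ge2\gamma+\gamma d/(\ell-\gamma)$. So \eqref{eq:out} gives $|\Pi|\lesssim b^{\kappa n}\tau^{-J}\lesssim b^{2\gamma}\tau^{d-J}\lesssim b^\kappa\nu^\gamma\tau^{\ell+\omega-J}$.
\end{itemize}
This proves \eqref{eq:Pi}.

\emph{- Integration.} We insert \eqref{eq:sign}, \eqref{eq:Pi}, \eqref{eq:hardy} and \eqref{S4} into \eqref{eq:H} and obtain
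$$H'\le C\nu^{\eta/4}E_*^2/\tau.$$
Since $E_*$ is a constant multiple of a negative power of $\tau$, it follows that $H(t)\le H(0)+C\nu^{\eta/4}E_*(t)^2$. By \eqref{eq:coer} and \eqref{eq:Pi}, $H$ differs by $O(\nu^\eta E_*^2)$ from a quantity comparable to $E^2$. Lemma \ref{lem:init} then gives $E^2\lesssim\nu^{\eta/4}E_*^2$.
\end{proof}

\subsection{Conclusion of Proposition \ref{prop:red}.}
Lemmas \ref{lem:in}, \ref{lem:out} and \ref{lem:en} prove $(iii)$ and show that \eqref{S3} and \eqref{S4} are strict. It remains to prove $(ii)$ and to improve \eqref{S2}.

By Lemma \ref{lem:V},
$$\zeta_k=\pt^kW(\rho,t)-\pt^kW(0,t)-\frac{\rho^\gamma}{a_0\nu^\gamma}z_k(\rho,t).$$
Hence $|\zeta_k|\lesssim\rho+\nu^{-\gamma}\rho^{-\omega}E_*\lesssim b^\eta\tau^{\ell-k}$, by \eqref{eq:hardy} and \eqref{S4}. By \eqref{eq:mod}, $|\zeta_j'-\zeta_{j+1}|\lesssim b^\eta\tau^{\ell-j-1}$ for $j<k$. For $j>\ell$ the function $b^\eta\tau^{\ell-j}$ is $\nu^\eta$ times a negative power of $\tau$. Descending induction and Lemma \ref{lem:init} therefore give
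\begin{equation}\label{eq:zeta}
|\zeta_j|\lesssim b^\eta\tau^{\ell-j},\qquad\ell<j\le k.
\end{equation}
For $j\le\ell$, the derivative of \eqref{eq:Vc} telescopes:
$$\Vc_j'=\sum_{i=j}^\ell(\zeta_i'-\zeta_{i+1})\frac{\tau^{i-j}}{(i-j)!}+\zeta_{\ell+1}\frac{\tau^{\ell-j}}{(\ell-j)!}=O(b^\eta\tau^{\ell-j-1}).$$
The integral of this bound over $[0,T)$ is $O(\nu^\eta)$, and so is $\Vc_j(0)-\alpha_j$. This proves $(ii)$.

For $t\le1/2$, we deduce from $(ii)$, \eqref{eq:Vc} and \eqref{eq:zeta} that $|\zeta_j|\lesssim\nu^\eta$ for all $j$, while $|p^{(j)}-p_*^{(j)}|\lesssim\nu^{3\eta/4}$. For $t\ge1/2$, we use \eqref{eq:zeta} if $j>\ell$, and \eqref{eq:beta}, \eqref{S1} and $|\Vc_\ell|\lesssim\nu^\eta$ if $j\le\ell$. In all cases
$$|\beta_j-p_*^{(j)}|\lesssim\nu^{\eta/2}\tau^{\ell-j}.$$
So \eqref{S2} is strict, and Proposition \ref{prop:red} is proved.\qed

\appendix

\section{The Cauchy problem.}

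Put $g(u)=(d-1)u-f(u)$. For $\psi=u/r$, equation \eqref{eq:wm} is the radial equation
\begin{equation}\label{eq:psi}
\pt^2\psi-\Delta_x\psi=\mathcal F(x,\psi):=|x|^{-3}g(|x|\psi),\qquad x\in\Rb^{d+2}.
\end{equation}
The function $\mathcal F$ is smooth, since $g$ is odd and vanishes to third order at $0$. By Lemma \ref{lem:Q}, $\vec Q\in X$. The following facts are standard; a Lipschitz estimate of the kind used in $(i)$ is proved in \cite{Gl}.

\begin{lemma}[Local theory]\label{lem:cauchy}
$(i)$ Equation \eqref{eq:wm} is locally well posed in $X$, with continuous dependence on compact time intervals, finite speed of propagation and persistence of smoothness.

\noindent$(ii)$ Let $\vec u(0)-\vec Q_\nu$ be supported in a fixed ball. For $1\le j\le k+1$, the function $\psi_j(t)\in H^{k+1-j}(\Rb^{d+2})$ is continuous in $t$ and in the data. The solution continues as long as $\psi$ stays bounded.

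\noindent$(iii)$ For $m\ge0$ and $r\le1$, we have $|v(r)|\lesssim(r+r^{1-d/2+m/2})\|v/r\|_{H^{m+1}(\Rb^{d+2})}$.
\end{lemma}

\begin{proof}
$(i)$ The free wave group is bounded on $X$. By Duhamel's formula, it suffices to show that $u\mapsto r^{-2}g(u)$ is Lipschitz on bounded sets from $Y=\dot H^\sigma\cap\dot H^{\fs}$ to $\dot H^m$, for $m=\lfloor\sigma\rfloor-1$ and $m=\fs-1$. On $r\le2$ this follows from \eqref{eq:psi} and Moser's estimates, since $\fs>d/2+1$.

On $r\ge1$, put $\sigma_0=\sigma-d/2$. For $w$ bounded in $Y$, Hardy's inequality in $\Rb^{d+2}$ bounds $\|r^{i-\sigma}\pr^iw\|$ for $i\le\sigma$ and $\|\pr^iw\|$ for $\sigma\le i\le\fs$. By the one dimensional Sobolev inequality, we have on $r\ge1$
$$|\pr^iw|\lesssim r^{\sigma_0-i}\quad(i\le\sigma-1),\qquad|\pr^iw|+\|r^{-1}\pr^iw\,\mathbf 1_{r\ge1}\|\lesssim1\quad(\sigma-1<i<\fs).$$
By the mean value formula, we must bound in $L^2(r\ge1)$ the products
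$$r^{-2-a}g^{(n+1)}(w)\,\pr^{i_0}v\,\pr^{i_1}w\cdots\pr^{i_n}w,\qquad a+i_0+\dots+i_n=m,\quad a,i_0\ge0,\quad i_1,\dots,i_n\ge1,$$
for $v,w$ bounded in $Y$. The factor $g^{(n+1)}(w)$ is bounded. If some $i_l$ exceeds $\sigma-1$, put that factor, divided by $r$, in $L^2$; what remains is bounded. Otherwise the product is $O(r^{-2-m+(m+1)\sigma_0})$. This is square integrable, because $m+1\ge(d-1)/2$ and $\sigma_0<1/d$.

Finite speed of propagation and persistence of smoothness follow from local energy estimates for \eqref{eq:psi}.

$(ii)$ Here $\psi-Q_\nu/r$ has compact support, so this is the usual $H^{\fs}$ theory of \eqref{eq:psi}. The time derivatives are computed from the equation, and the continuation criterion follows from Moser's estimates and Gronwall's lemma.

$(iii)$ Let $\psi=v/r$. Take $a=m/2$ if $m<d$, and $a=(d+1)/2$ if $m\ge d$. Hardy's inequality bounds $|x|^{-a}\nabla\psi$ in $L^2(\Rb^{d+2})$ by $C\|\psi\|_{H^{m+1}}$. Now apply the Cauchy--Schwarz inequality to $\psi(r)=\psi(1)-\int_r^1\psi'(s)\,ds$.
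\end{proof}

\section{Recovery of the space derivatives.}

For a solution $\psi$ of \eqref{eq:psi} at a fixed time, and a bounded open set $\Omega\subset\Rb^{d+2}$, set
$$[\psi]_\Omega=\sum_{j=0}^{k-d}\|\psi_j\|_{L^\infty(\Omega)}+\sum_{j=k-d+1}^k\|\psi_j\|_{H^1(\Omega)}+\|\psi_{k+1}\|_{L^2(\Omega)}.$$
If $\psi=u/r$ and the $u_j$, $j\ge1$, have compact support, then $\|\psi_j\|_{H^1(\Omega)}\lesssim_\Omega\|\pr u_j\|$ by \eqref{eq:hardy}, and $\|\psi_{k+1}\|_{L^2(\Omega)}\lesssim\|u_{k+1}\|$.

\begin{lemma}[Elliptic regularity]\label{lem:ell}
Let $\psi,\tilde\psi$ be solutions of \eqref{eq:psi} of class $H^{k+1}_{\rm loc}$ with $[\psi]_\Omega+[\tilde\psi]_\Omega\le K$, and let $\Omega'\Subset\Omega$. Then
$$\sum_{j=0}^{k+1}\|\psi_j-\tilde\psi_j\|_{H^{k+1-j}(\Omega')}\le C(K,\Omega,\Omega')\,[\psi-\tilde\psi]_\Omega.$$
\end{lemma}

\begin{proof}
We apply interior elliptic estimates, on successively smaller domains, to
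$$\Delta_x\psi_j=\psi_{j+2}-\pt^j\mathcal F(x,\psi),\qquad0\le j\le k-1.$$
The last term is a smooth function of $x,\psi_0,\dots,\psi_j$. Fix $q\in(d+2,\infty)$. By induction on $m$, $\psi_j$ is bounded in $W^{2m,q}$ for $j+2m\le k-d$. Hence all space-time derivatives of $\psi$ of order at most $k-d-2$ are bounded, and $k-d-2\ge k/2$.

A space-time derivative of $\mathcal F(x,\psi)$ of order at most $k-1$ is therefore a sum of products in which all factors but one are bounded. Suppose that $\psi_j$ is bounded in $H^m$ for all $j\le k+1-m$; this is now known for $m=0,1$. Then for $j\le k-1-m$ the right side above is bounded in $H^m$, so $\psi_j$ is bounded in $H^{m+2}$. By induction, $\psi_j$ is bounded in $H^{k+1-j}$, and the same is true of $\tilde\psi_j$.

Each nonlinear estimate used is Lipschitz on bounded sets. The same two inductions, applied to $\psi_j-\tilde\psi_j$, give the lemma.
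\end{proof}

\end{document}
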